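\documentclass{amsart}
\usepackage{amssymb}

\title{$K_{\pm}$ without stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\F}{\mathcal F}
\newcommand{\Bd}{\mathcal B}
\newcommand{\Kp}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{(#1)}\ \itshape}{\par\medskip}

\begin{document}

\maketitle

\section*{Introduction}

A family of Fredholm operators over a compact space $X$ is determined up to homotopy by its index in $K(X)$~\cite{A}. When the family has a symmetry one hopes that a variant of $K$-theory will do the same job.

Atiyah and Hopkins~\cite{AH} studied the symmetry which arises for orientifolds~\cite{W}. An involution on $X$ is matched with the involution $A\mapsto A^*$ on the space $\F$ of Fredholm operators, taken with the norm topology. Their theorem identifies
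\[
K_\pm(X)=K^1_{Z_2}(X\times R^{1,0}),
\]
where $R^{1,0}$ is the sign representation, with the set of \textbf{stable} homotopy classes of such families. Stabilization replaces $f$ by $f\oplus J$, where $J$ is a fixed self-adjoint involution with both eigenspaces infinite-dimensional. They showed that it can be omitted when the involution on $X$ is free. Otherwise it cannot, since at a fixed point the operator is self-adjoint and may be essentially positive or essentially negative.

The purpose of this paper is to find the set $[X,\F]_*$ of equivariant homotopy classes itself.

\begin{stmt}{1.1}
For every compact space $X$ with involution, with fixed set $Y$, there is a bijection
\[
[X,\F]_*\cong\coprod_{(Y_+,Y_-)}K_\pm(X,Y_+\cup Y_-),
\]
where $(Y_+,Y_-)$ runs over ordered pairs of disjoint open and closed subsets of $Y$. These subsets record where a family is essentially positive and essentially negative. Two families are stably homotopic exactly when they have the same image in $K_\pm(X)$.
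\end{stmt}

Thus stabilization forgets both the signs and a refinement of the index. For example, on the $n$-sphere with the linear involution having two fixed points there are $5+4\cdot2^{\lfloor n/2\rfloor}$ homotopy classes, all of them stably trivial.

The natural setting for the question is a compact Lie group $G$ with a continuous homomorphism $\epsilon:G\to\{\pm1\}$, which divides its elements into \textbf{even} and \textbf{odd}. Let $W\ne0$ be a unitary representation of $G$ with finite multiplicities, and put $H=W\otimes\ell^2$. A \textbf{family} on a compact $G$-space $X$ is a norm-continuous map $f:X\to\F(H)$ with
\[
f(gx)=gf(x)g^{-1}\quad(g\text{ even}),\qquad
f(gx)=gf(x)^*g^{-1}\quad(g\text{ odd}).
\]
We write $[X,\F]_G$ for the set of homotopy classes. A family has an index in a group which we still call $K_\pm(X)$. We say that $W$ is \textbf{complete} if $W\oplus\epsilon W$ contains every irreducible representation, as it does for $W=L^2(G)$. In that case $K_\pm(X)=K^1_G(X\times R_\epsilon)$, where $R_\epsilon$ is the real line with $G$ acting through $\epsilon$.

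A family also has a \textbf{sign set}, which records the representations of the isotropy groups on which it is essentially definite. We call it \textbf{indefinite} if this set is empty. In Section 2 we describe the candidates for sign sets, called sign patterns, and attach a relative group $K_\pm(X;\sigma)$ to each pattern $\sigma$, with $K_\pm(X;\emptyset)=K_\pm(X)$.

\begin{stmt}{1.2}
Suppose that every odd element of $G$ has finite order, or that $\dim W<\infty$. Then for every compact $G$-space $X$ the sign set and a refined index give a bijection
\[
[X,\F]_G\cong\coprod_{\sigma}K_\pm(X;\sigma),
\]
where $\sigma$ runs over all sign patterns. In particular, indefinite families are classified by their index in $K_\pm(X)$.
\end{stmt}

This covers all finite groups, and also groups such as $O(2)$ with $\epsilon=\det$. One would like to drop the hypothesis, but for complete $W$ it is \textbf{necessary as well as sufficient}, even for the last sentence of (1.2).

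\begin{stmt}{1.3}
Suppose that $W$ is complete and that $G$ has an odd element of infinite order. Then some homogeneous space of $G$ carries two indefinite families which are invertible, hence of index zero, but not homotopic. Moreover, if $G$ acts trivially on a compact space $X$, the isomorphism classes of vector bundles on $X$ inject into the homotopy classes of families with one fixed sign set and index zero.
\end{stmt}

For these groups, then, the problem contains the unstable classification of vector bundles. There is nevertheless a theorem valid for every group. Let $J$ act on the factor $\ell^2$ of $H$, and identify $\ell^2\oplus\ell^2$ with $\ell^2$. Call $f$ \textbf{full} if, on each separate orbit, it is homotopic to $f\oplus J$.

\begin{stmt}{1.4}
For every $G$, $W$ and $X$, the index is a bijection from the homotopy classes of full families to $K_\pm(X)$.
\end{stmt}

The real versions are given in Section 8. They also cover antilinear symmetries and Clifford algebra actions.

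Several special cases are classical. For a trivial involution (1.1) is the theorem of Atiyah and Singer~\cite{ASi} and Karoubi~\cite{K70} on self-adjoint operators. For a free involution it is in~\cite{AH}, and on a finite $Z_2$-complex the term $Y_+=Y_-=\emptyset$ could be deduced from these papers by obstruction theory. When $\epsilon$ is trivial there are no signs, and (1.2) reduces to the theorem of Segal and Matumoto~\cite{S,M}; see also Appendix 3 of~\cite{ASe}. Classifying spaces for the other degrees of equivariant $K$-theory were studied by Kuchment and Pankov~\cite{KP}. The survey~\cite{Sch} points out that the early equivariant papers assume the action to be norm-continuous, which in our notation means $\dim W<\infty$. Fredholm descriptions of very general twisted theories, including $K_\pm$, are given in~\cite{FHT,G}. These use the weaker topology of~\cite{ASe}, and so concern a coarser equivalence relation than ours.

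Our proofs are independent of the theorem of~\cite{AH}, and do not use the Dirac operator which appears there. We describe graded $K$-theory by involutions, following Karoubi and Van Daele~\cite{K78,VD}. We combine this with a form of Kuiper's device~\cite{Ku} for making subspaces orthogonal, with Cuntz's theory of properly infinite projections~\cite{C}, and with a construction of projections due to Blackadar and Cuntz~\cite{BC}, used as in Pasnicu and R{\o}rdam~\cite{PR}.

\section*{2. Signs and relative groups}

Throughout, $X$ is a non-empty compact Hausdorff $G$-space, and ideals are closed and two-sided. The scalars are complex until Section 8.

For a $G$-module $V$ let $\hat V=V\oplus V$. An even $g$ acts on $\hat V$ diagonally, and an odd $g$ acts diagonally and also interchanges the summands. Thus $\hat V\cong V\oplus\epsilon V$, and $\Gamma=1\oplus(-1)$ satisfies $g\Gamma g^{-1}=\epsilon(g)\Gamma$. Write $\Bd$, $\Kp$ and $\Q$ for the bounded operators, the compact operators and the Calkin algebra. We introduce the $C^*$-algebras
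\begin{equation}
M=\Map_G(X,\Bd(\hat H)),\qquad C=\Map_G(X,\Kp(\hat H)),\qquad B=M/C, \tag{2.1}
\end{equation}
where the maps are norm-continuous and equivariant for conjugation. Conjugation by $\Gamma$ is an automorphism $\gamma$ of each. An element $a$ is even or odd if $\gamma a=a$ or $\gamma a=-a$. The formula
\[
\hat f=\begin{pmatrix}0&f^*\\ f&0\end{pmatrix}
\]
identifies families with the odd self-adjoint elements of $M$ which are invertible in $B$.

A \textbf{type} is a pair $z=(x,\tau)$, where $\tau$ is an irreducible representation of the isotropy group $G_x$ occurring in $\hat W$. For $m\in M$ let $\pi_z(m)$ be the operator induced by $m(x)$ on the infinite-dimensional space
\[
\Hom_{G_x}(\tau,\hat H)=\Hom_{G_x}(\tau,\hat W)\otimes\ell^2.
\]
Put $\epsilon z=(x,\epsilon\tau)$. Then $\Gamma$ identifies $\pi_{\epsilon z}$ with $\pi_z\circ\gamma$. The sign set of a family is
\begin{equation}
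\sigma(f)=\{z:\pi_z(\hat f)\text{ is essentially negative}\}, \tag{2.2}
\end{equation}
and it is a homotopy invariant. The essentially positive types are those of $\epsilon\sigma(f)$.

A \textbf{sign pattern} is a $G$-invariant set $\sigma$ of types with the following properties.
\begin{enumerate}
\item[(i)] $\sigma\cap\epsilon\sigma=\emptyset$.
\item[(ii)] Each $x$ has a neighbourhood such that, for $y$ in it with $G_y\subset G_x$, a type $(y,\tau')$ lies in $\sigma$ if and only if all the types $(x,\tau)$ with $\tau'\subset\tau|G_y$ do.
\item[(iii)] Only finitely many irreducible $G$-modules in $\hat W$ contain a type from $\sigma$.
\end{enumerate}
The second condition is a form of local constancy. The third is automatic if $\dim W<\infty$.

To define the relative groups we put the first definition of~\cite{AH} in algebraic form. For an inclusion $A\subset E$ of $C^*$-algebras let $K_n(A,E)$ be $K_n$ of the mapping cone
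\[
\{c:[0,1]\to E\ :\ c(0)\in A,\ c(1)=0\}.
\]
There is an exact sequence
\begin{equation}
K_1(A)\to K_1(E)\xrightarrow{\partial}K_0(A,E)\to K_0(A)\to K_0(E), \tag{2.3}
\end{equation}
and similarly in other degrees. If $\gamma$ acts on $A$, let $\wt A=A\oplus A\kappa$ be the crossed product, so that $\kappa=\kappa^*$, $\kappa^2=1$ and $\kappa a\kappa=\gamma a$. For a set $\sigma$ of types put
\[
M_\sigma=\{m\in M:\pi_z(m)=0\text{ for all }z\in\sigma\}.
\]
We define
\begin{equation}
K_\pm(X;\sigma)=K_{-1}(C',\wt{C'}),\qquad C'=C\cap M_{\sigma\cup\epsilon\sigma}, \tag{2.4}
\end{equation}
and $K_\pm(X)=K_\pm(X;\emptyset)$. Thus we discard the definite types and take $K_\pm$ of what is left.

To recognize these groups, send an element $c(s)=a_s+b_s\kappa$ of the cone of $C\subset\wt C$ to the map
\[
(x,\pm s)\mapsto a_s(x)\pm b_s(x)\Gamma.
\]
This identifies the cone with the algebra of equivariant maps $X\times[-1,1]\to\Kp(\hat H)$ vanishing at the ends, where odd elements reflect the interval. For complete $W$ the Green--Julg theorem~\cite{Ju} says that the $K$-theory of such an algebra is equivariant $K$-theory with compact supports. Hence
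\begin{equation}
K_\pm(X)=K^1_G(X\times R_\epsilon). \tag{2.5}
\end{equation}
In the same way, if $\sigma\cup\epsilon\sigma$ consists of all the types over a closed subspace $X'$, then $K_\pm(X;\sigma)$ is the usual relative group $K_\pm(X,X')$.

We shall need the Eilenberg swindle in the following form:
\begin{equation}
K_*(M_\sigma)=0,\qquad\text{and}\qquad K_*(\wt{M_\sigma})=0\ \text{ if }\sigma=\epsilon\sigma. \tag{2.6}
\end{equation}
Fix isometries $t_0,t_1,\dots$ of $\ell^2$ whose ranges form an orthogonal decomposition, and regard them as even elements of $M$. The endomorphism $\theta(m)=\sum t_imt_i^*$ preserves $M_\sigma$ and commutes with $\gamma$. It satisfies $\theta(m)=t_0mt_0^*+t\theta(m)t^*$ for the isometry $t=\sum t_{i+1}t_i^*$. Therefore $\theta_*=1+\theta_*$ on the groups in (2.6), and they vanish.

\section*{3. Families and projections}

A \textbf{polarization} in $B$ or $M$ is a projection $p$ with $p+\gamma p=1$. A family $f$ defines a polarization $p_f\in B$, the positive spectral projection of the image of $\hat f$.

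\begin{stmt}{3.1}
The map $f\mapsto p_f$ identifies $[X,\F]_G$ with the set of path components of the polarizations in $B$.
\end{stmt}

Indeed, the odd self-adjoint elements of $M$ map linearly onto those of $B$. The invertible ones in $B$ form an open set, so paths among them can be made piecewise linear and then lifted with any prescribed lifts of the end points. The deformation $a|a|^{-t}$, $0\le t\le1$, retracts this open set onto the elements $2p-1$.

We recall some terms. Projections are equivalent, $q\sim q'$, if $q=v^*v$ and $q'=vv^*$ for some $v$. A non-zero projection $q\in A$ is \textbf{properly infinite} if $qAq$ contains two isometries with orthogonal ranges. We shall use the standard fact that if $c\ge0$ lies in the ideal generated by $a\ge0$, then for each $\eta>0$ there is a finite expression
\begin{equation}
(c-\eta)_+=\sum y_i^*ay_i. \tag{3.2}
\end{equation}
If $c$ is a projection then $c$ itself has such an expression.

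The compactness of $X$ and the norm topology enter through the following version of Kuiper's device.

\begin{stmt}{3.3}
Let $W=\bigoplus V_k$ be a decomposition into finite-dimensional $G$-modules, and let $\Omega\subset B$ be finite. For any $n$ there are isometries $s_1,\dots,s_n$ of $\hat H=\bigoplus\hat V_k\otimes\ell^2$, with orthogonal ranges and of the form $s_i=\bigoplus_k1\otimes s_{ik}$, such that
\[
s_i^*as_j=\delta_{ij}\,s_1^*as_1\quad\text{in }B\qquad(a\in\Omega).
\]
\end{stmt}

Note that such $s_i$ are constant even elements of $M$. To construct them, lift $\Omega$ to $M$. The values of the lifts and their adjoints form a norm-compact set $\mathcal T$ of operators. Let $(e_r)$ be the basis of $\ell^2$ and let $\iota_{kr}:\hat V_k\to\hat H$ be $v\mapsto v\otimes e_r$. For fixed $k,k',r'$ we have $\|\iota_{kr}^*T\iota_{k'r'}\|\to0$ as $r\to\infty$, uniformly for $T\in\mathcal T$. By Ascoli's theorem there is, for each $k$, a sequence of values of $r$ along which $\iota_{kr}^*T\iota_{kr}$ converges uniformly on $\mathcal T$, say to $\Phi_k(T)$.

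Enumerate by $\nu=1,2,\dots$ the triples $(i,k,l)$ with $1\le i\le n$ and $l\ge1$. Choose successively distinct integers $r_\nu$ so that $\iota_\nu=\iota_{kr_\nu}$ satisfies
\[
\|\iota_\nu^*T\iota_\nu-\Phi_k(T)\|\le2^{-\nu},\qquad
\|\iota_\nu^*T\iota_\mu\|\le2^{-\nu}\qquad(\mu<\nu,\ T\in\mathcal T).
\]
Define $s_i(v\otimes e_l)=\iota_\nu v$ for $v\in\hat V_k$. The blocks of
\[
s_i^*Ts_j-\delta_{ij}\bigoplus_k\Phi_k(T)\otimes1
\]
have finite rank, and their norms have sum at most $\sum2\nu2^{-\nu}$. So this operator is compact, which proves (3.3).

We draw two consequences. Let $B^\gamma$ be the even part of $B$.

\begin{stmt}{3.4}
A unitary $k\in B^\gamma$ whose class in $K_1(B^\gamma)$ is zero can be joined to $1$ by a path of unitaries in $B^\gamma$.
\end{stmt}

If $u,v$ are isometries with orthogonal ranges, then $\exp\frac\pi2(vu^*-uv^*)$ is a unitary in the identity component which takes $u$ to $v$. By (3.3) we can choose $s_1,s_2$ with $s_2^*ks_1=0=s_2^*s_1$. Rotating $ks_1$ to $s_2$ and then to $s_1$, we may assume $ks_1=s_1$. With $r=s_1s_1^*$ this gives $k-1=(1-r)(k-1)(1-r)$.

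By hypothesis some $k\oplus1_n$ is connected to the identity matrix. The row
\[
w=(1-r+s_1t_0r,\ s_1t_1,\ \dots,\ s_1t_n)
\]
satisfies $w^*w=1_{n+1}$. So $y\mapsto1+w(y-1)w^*$ takes unitary matrices to unitaries of $B^\gamma$, and it takes $k\oplus1_n$ to $k$. This gives the required path.

By a \textbf{cut-off} we mean the projection $P$ of $\hat H$ onto $\hat V\otimes\ell^2$, for a finite-dimensional submodule $V\subset W$, possibly zero. The algebra $D=\Map_G(X,\End\hat V)$ lies in $PMP$, acting trivially on $\ell^2$. A \textbf{standard element} of $M$ is one of the form
\begin{equation}
b=d+(1-P),\qquad d\in D,\ d\ge0. \tag{3.5}
\end{equation}
For example, $1$ is standard.

\begin{stmt}{3.6}
If a non-zero projection $p\in B$ generates the same ideal of $B$ as a standard element $b$, then $p$ is properly infinite.
\end{stmt}

By (3.2) we can write $p=\sum_ly_l^*by_l$ with $y_l=y_lp$, and then find $c=\sum_ix_i^*px_i$ with $\|c-b\|\sum\|y_l\|^2<1$. Apply (3.3) to the elements $x_i^*px_{i'}$, with $V_1=V$, to get isometries $s_{i,l,r}$ for $r=1,2$. They commute with $b$. Let $s$ be any one of them, and put
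\[
u_r=\sum_{i,l}p\,x_i\,s_{i,l,r}\,y_l\in pBp.
\]
Then $u_r^*u_{r'}=\delta_{rr'}\sum_ly_l^*s^*cs\,y_l$. Since $s^*bs=b$, the last sum is at distance less than $1$ from $p$, and so is invertible in $pBp$. The elements $u_r(u_r^*u_r)^{-1/2}$ are the two isometries we need.

\section*{4. Construction of the index}

Call a projection \textbf{large in} an ideal $I$ if it is properly infinite and generates $I$. The following is due to Cuntz~\cite{C}.

\begin{stmt}{4.1}
Suppose that $I$ has a large projection $q$. Then $K_0(I)$ is the set of equivalence classes of large projections in $I$, and each element of $K_1(I)$ is represented by a unitary of $qIq$.
\end{stmt}

We recall the argument, since we shall want it over the reals too. By (3.2), every projection in a matrix algebra over $I$ is equivalent to a subprojection of $q$. So the large classes form a subsemigroup which absorbs all other classes under direct sum. For large classes $a,b$ we can write $b=2a+c=a+(a+c)$, so this subsemigroup is a group. It is therefore the Grothendieck group $K_0(qIq)$, and $K_*(qIq)=K_*(I)$ by Morita invariance. Finally, an equivalence between $q\oplus\dots\oplus q$ and a subprojection of $q$ carries any unitary matrix over $qIq$ into $qIq$.

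Now let $e=\frac12(1+\kappa)\in\wt B$. For $a\in B$ we have $2eae=(a+\gamma a)e$, so $e\wt Be=B^\gamma e\cong B^\gamma$. If $p$ is a polarization then
\[
v_p=\sqrt2\,ep\qquad\text{satisfies}\qquad v_p^*v_p=p,\quad v_pv_p^*=e.
\]
There is a converse.

\begin{stmt}{4.2}
If a projection $q\in B$ is equivalent to $e$ in $\wt B$, then it is equivalent in $B$ to a polarization. The same holds with $M$ in place of $B$.
\end{stmt}

Since $e\wt B=eB$, the equivalence has the form $\sqrt2\,ew$ with $w\in B$. The equation
\[
q=2w^*ew=w^*w+w^*\gamma(w)\kappa
\]
gives $w^*w=q$. The equation $2eww^*e=e$ then says that $ww^*$ is a polarization.

We use the difference construction of relative $K$-theory~\cite{K78,P}. Given $A\subset E$, projections $q,q'\in A$ and a partial isometry $\alpha\in E$ from $q$ to $q'$, it produces a class $[q,q',\alpha]\in K_0(A,E)$. This class is homotopy invariant, is additive under composition and under direct sum, and vanishes if $\alpha\in A$. In (2.3) it maps to $[q]-[q']$, and for $q=q'$ it equals $\partial[\alpha]$.

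For polarizations $p,p'$ in an ideal $I$ of $B$ put
\[
\Delta(p,p')=[p,p',v_{p'}^*v_p]\in K_0(I,\wt B).
\]
Then $\Delta(p,p')+\Delta(p',p'')=\Delta(p,p'')$. If $k$ is an even unitary, we compose with the equivalence $kp\in I$ from $p$ to $kpk^*$ and find
\begin{equation}
\Delta(kpk^*,p)=[p,p,v_p^*kv_p]=\partial[ke]. \tag{4.3}
\end{equation}

The next statement is the main step. It needs no hypothesis on $G$ or $W$.

\begin{stmt}{4.4}
Let $p_0$ be a polarization which is large in an ideal $I$ of $B$, and put $I'=I\cap\gamma I$. Then $p\mapsto\Delta(p,p_0)$ is a bijection from the path components of the polarizations large in $I$ to the group
\[
K_0(I,\wt B)\cong K_0(I',\wt{I'}).
\]
\end{stmt}

We begin with the isomorphism of groups. Since $p_0+\gamma p_0=1$ we have $I+\gamma I=B$. So $B/I'$ is the direct sum of $I/I'$ and $\gamma I/I'$, which are interchanged by $\gamma$. Its crossed product is the algebra of $2\times2$ matrices over $I/I'$, with $I/I'$ as a corner. Hence $K_*(I/I',\wt B/\wt{I'})=0$, and the exact sequence of mapping cones gives the isomorphism.

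It also follows from $I+\gamma I=B$ that a projection large in $I$ is large in $\wt B$. In particular $e\sim p_0$ is large in $\wt B$. So $K_1(\wt B)=K_1(B^\gamma)$, and by (4.1) every element of this group has the form $[ke]$ with $k$ an even unitary.

For surjectivity, let $\xi\in K_0(I,\wt B)$. By (4.1) there is a large $q\in I$ such that $[q]-[p_0]$ is the image of $\xi$ in $K_0(I)$. By exactness $[q]=[p_0]=[e]$ in $K_0(\wt B)$, and so $q\sim e$ by (4.1) for $\wt B$. By (4.2) we may replace $q$ by a polarization $p$. Then $\xi-\Delta(p,p_0)=\partial[ke]$ for some $k$, and (4.3) gives $\xi=\Delta(kpk^*,p_0)$.

For injectivity, suppose that $p,p'$ are large in $I$ and $\Delta(p',p)=0$. Then $[p]=[p']$ in $K_0(I)$, so there is an equivalence $w\in I$ from $p$ to $p'$. The element $k=w+\gamma w$ is an even unitary with $kpk^*=p'$. By (4.3), (2.3) and (4.1), the class $[ke]$ comes from a unitary $y$ of $pBp$. Now $k_1=y+\gamma y$ is an even unitary commuting with $p$, and $k_1e=v_pyv_p^*$. Hence $[k_1e]=[ke]$. Thus $kk_1^*$ conjugates $p$ to $p'$ and has class zero in $K_1(B^\gamma)$. By (3.4) it is connected to $1$, so $p$ is connected to $p'$. This proves (4.4).

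By (2.6) the boundary map $K_0(B,\wt B)\to K_{-1}(C,\wt C)=K_\pm(X)$ is an isomorphism. We define the \textbf{index} of any family $f$ to be the image of $\Delta(p_f,p_0)$, where $p_0$ comes from a polarization in $M$, for example $\frac12(1+\hat J)$. The choice is immaterial because $K_0(M,\wt M)=0$. The index is additive and vanishes on invertible families, so $f$ and $f\oplus J$ have the same index.

We can now prove (1.4). As $J$ is conjugate to $-J$ by a unitary of $\ell^2$, we have $p_J\sim1-p_J$. So $p_J$ generates $B$, and hence so does every $p_{f\oplus J}$. By (3.6) with $b=1$, every polarization which generates $B$ is large in $B$. By (4.4), the families for which $p_f$ generates $B$ are therefore classified by $K_\pm(X)$.

It remains to see that these are exactly the full families. Each of them is homotopic to $f\oplus J$, having the same index, and so is full. Conversely, let $f$ be full. Over a given orbit $p_f$ then generates the whole algebra, so there is a relation $\sum m_i^*p_fm_i=1$ there. Extend the $m_i$ to $X$ by the equivariant retraction of a tube onto the orbit and an invariant bump function. Near the orbit we still have $\sum m_i^*p_fm_i\ge\frac12$ in $\Q$. A finite sum of such expressions is invertible in $B$, so $p_f$ generates $B$.

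Applying (1.4) to $f\oplus J$, we recover the fact that $K_\pm(X)$ is the set of stable homotopy classes.

\section*{5. Ideals and sign patterns}

To deduce (1.2) from (4.4) we must show that every $p_f$ is properly infinite, and that the ideals which occur correspond to sign patterns. We first find the ideal generated by a standard element.

\begin{stmt}{5.1}
A standard element $b$ generates the ideal $M_\sigma$ of $M$, where $\sigma=\{z:\pi_z(b)=0\}$.
\end{stmt}

Consider the subalgebra $A=\Map_G(X,\Kp(\hat W))+\mathbb C1$ of $M$, which contains $b$. The first summand has fibre $\Kp(\hat W)^{G_x}$ over the orbit of $x$. So the irreducible representations of $A$ are those on the spaces $\Hom_{G_x}(\tau,\hat W)$, together with one character if $\dim W=\infty$. That character is $1$ on $b$. An ideal is determined by the irreducible representations which kill it, and so $b$ generates the ideal $A\cap M_\sigma$ of $A$.

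Now let $m\in M_\sigma$. The element $m-PmP$ lies in the ideal generated by $1-P\le b$. The element $PmP$ lies in $PMP=D\otimes\Bd(\ell^2)$, where we use the spatial tensor product. Put $D'=D\cap M_\sigma$. The $\pi_z$ with $z\in\sigma$ together represent $(D/D')\otimes\Bd(\ell^2)$ faithfully. Since $D/D'$ is nuclear, it follows that $PmP\in D'\otimes\Bd(\ell^2)$. This algebra lies in the ideal generated by $A\cap M_\sigma$, which proves (5.1).

The hypothesis of (1.2) is used only to prove the following statement.

\begin{stmt}{5.2}
Under the hypothesis of \textup{(1.2)}, the ideal $I$ generated by a polarization $p\in B$ contains $1-P$ for some cut-off $P$.
\end{stmt}

If $\dim W<\infty$, and in particular if $G$ is finite, take $P=1$. If there are no odd elements then $\Gamma\in M$, so $1=p+\Gamma p\Gamma\in I$. Suppose then that $\dim G>0$ and that odd elements exist, all of finite order.

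An odd $g$ fixes no non-zero vector $\xi$ of the Lie algebra, for otherwise some $g\exp t\xi$ would have infinite order. On the other hand, every component of $G$ contains an element preserving a given maximal torus and system of positive roots, and this element fixes the sum of the positive roots. So there are no roots. The identity component is thus a torus $T$, and odd elements act without fixed points on the unit sphere of $\mathfrak t^*$, for an invariant metric.

Averaging bump functions with the sign $\epsilon$ and normalizing, we obtain finitely many continuous real functions $\chi_j$ on this sphere with
\[
\chi_j(g\xi)=\epsilon(g)\chi_j(\xi),\qquad\sum\chi_j^2=1.
\]
Let $\chi_j$ act on the weight space of $\lambda$ in $\hat H$ by the scalar $\chi_j(\lambda/|\lambda|)$, and by $0$ if $\lambda=0$. Then $y_j=\chi_j\Gamma$ commutes with $G$, and so lies in $M$. Let $P_r$ be the projection onto the weights of length at most $r$. It is a cut-off, since $G/T$ is finite.

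Let $F\in M$ be an odd self-adjoint lift of $2p-1$. The map $(t,x)\mapsto tF(x)t^{-1}=F(tx)$ is norm-continuous on $T\times X$. By Fej\'er's theorem, $F(x)$ is a limit, uniformly in $x$, of finite sums of operators each of which shifts the weights by a fixed $\mu$. For fixed $\mu$ the scalars by which $\chi_j$ acts on the weights $\lambda+\mu$ and $\lambda$ differ by an amount tending to zero as $|\lambda|\to\infty$. Therefore
\[
\Bigl(F+\sum y_jFy_j\Bigr)(1-P_r)=\sum[F,\chi_j]\,\chi_j(1-P_r)\longrightarrow0\qquad(r\to\infty).
\]
In $B/I$ the element $F$ becomes $-1$, so the left side becomes $-2(1-P_r)$. A projection of small norm is zero, and so $1-P_r\in I$ for large $r$. This proves (5.2).

Write $I_\sigma$ for the image of $M_\sigma$ in $B$.

\begin{stmt}{5.3}
Under the hypothesis of \textup{(1.2)}, the set $\sigma=\sigma(f)$ is a sign pattern for every family $f$, and $p_f$ is large in $I_\sigma$.
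\end{stmt}

Put $p=p_f$ and take $I$ and $P$ as in (5.2). Since
\[
p\le2PpP+2(1-P),
\]
the ideal $I$ is generated by $1-P$ and $a=PpP$. Now $PBP=D\otimes\Q$, because $D$ is nuclear, and $a$ lies in $D\otimes\Q'$ for a separable unital subalgebra $\Q'$. Choose a faithful state $\omega$ of $\Q'$ and put $d=(1\otimes\omega)(a)\in D$.

The irreducible representations of $D$ are finite-dimensional, so those of $D\otimes\Q$ have the form $\pi\otimes\pi'$. Here $\pi'$ is faithful, as $\Q$ is simple. Such a representation kills $a$ if and only if $\pi(d)=0$. Hence $a$ and $d\otimes1$ generate the same ideal, and $I$ is generated by the standard element $b=d+(1-P)$. By (3.6), $p$ is large in $I$.

Each $\pi_z$ induces a homomorphism from $B$ to a Calkin algebra, and $z\in\sigma$ means that it kills $p$. This is the same as killing $b$. But $\pi_z(b)$ acts trivially on the factor $\ell^2$, so it is compact only if it is zero. Thus $\sigma=\{z:\pi_z(b)=0\}$, and $I=I_\sigma$ by (5.1).

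The set $\sigma$ is $G$-invariant, and it satisfies (i) because $\pi_z(\hat f)$ cannot be both essentially positive and essentially negative. It satisfies (iii) because its types do not occur in the range of $1-P$. For (ii), let $y$ be so near $x$ that the segment from $\hat f(x)$ to $\hat f(y)$ consists of Fredholm operators. If $G_y\subset G_x$ the segment commutes with $G_y$. So $(y,\tau')\in\sigma$ if and only if $\hat f(x)$ is essentially negative on the $\tau'$-isotypic part. There it is a direct sum of finitely many copies of each $\pi_{x,\tau}(\hat f)$ with $\tau\supset\tau'$. If the sum is essentially negative, so is each term. Conversely, if each term is essentially negative, then by (iii) there are only finitely many, and so is the sum. This proves (5.3).

We must also realize every pattern.

\begin{stmt}{5.4}
For every sign pattern $\sigma$ there is a polarization $p_\sigma\in M$ which generates $M_\sigma$. The invertible family $2p_\sigma-1$ has sign set $\sigma$.
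\end{stmt}

By (iii) there is a cut-off $P$ such that no type of $\sigma$ occurs in the range of $1-P$. For $x\in X$ let $q_x$ be the projection of $\hat W$ onto the sum of its $G_x$-isotypic parts with types outside $\sigma$. Then $1-q_x\in\End\hat V$. Take a slice $U$ at $x$, small enough for (ii). On the tube $GU$ the formula $gy\mapsto gq_xg^{-1}$ defines a norm-continuous equivariant projection. By (ii), it is killed by a type over the tube exactly when that type is in $\sigma$.

Cover $X$ by $n$ such tubes and add these projections using an invariant partition of unity. We get a standard element $b$ with $\pi_z(b)=0$ for $z\in\sigma$ and $\|\pi_z(b)\|\ge1/n$ otherwise. Put $\eta=1/(2n)$. Then $b_1=(b-\eta)_+/(1-\eta)$ is standard and is killed by the same types. By (5.1) each of $b$ and $b_1$ generates $M_\sigma$.

We now use the construction of~\cite{BC,PR}. Put $h=(\min(2,2b/\eta)-1)_+$. Then $h\in M_\sigma$, $0\le h\le1$ and $hb_1=b_1$. By (3.2) we have $h=\sum_{i=1}^my_i^*b_1y_i$. The isometries $t_i$ of Section 2 commute with $b$, so
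\[
u=\sum_{i=1}^mt_ib_1^{1/2}y_i\qquad\text{satisfies}\qquad u^*u=h,\quad hu=u.
\]
It follows that $v=u+(1-h)^{1/2}$ is an isometry congruent to $1$ modulo $M_\sigma$. So $q=1-vv^*$ is a projection in $M_\sigma$.

For $j>m$ we have $v^*t_jb_1^{1/2}=0$, and hence $qt_jb_1^{1/2}=t_jb_1^{1/2}$. This shows that $q$ generates $M_\sigma$. It also shows that $q$ is properly infinite. Indeed, write $q=\sum w_l^*b_1w_l$ and form $\sum t_{j(l)}b_1^{1/2}w_l$ for two disjoint lists of distinct indices $j(l)>m$. These are isometries in $qMq$ with orthogonal ranges.

By (i), no type kills the standard element $\frac12(b+\gamma b)$. So $M_\sigma+\gamma M_\sigma=M$ by (5.1), and $q$ is large in $\wt M$. The projection $e$ is also large in $\wt M$, since it commutes with the $t_i$ and $\hat Je\hat J=1-e$. As $K_0(\wt M)=0$, (4.1) gives $q\sim e$, and (4.2) gives a polarization $p_\sigma\sim q$. It generates the same ideal as $b$, so its sign set is $\sigma$, as in the proof of (5.3). This proves (5.4).

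We can now finish the proof of (1.2). By (5.3) and (5.4) the sign sets of families are exactly the sign patterns, and $\sigma(f)=\sigma$ if and only if $p_f$ is large in $I_\sigma$. The intersection of two ideals is their product, so $I'=I_\sigma\cap\gamma I_\sigma$ fits into an exact sequence
\[
0\to C'\to M_{\sigma\cup\epsilon\sigma}\to I'\to0,
\]
with $C'$ as in (2.4). By (2.6) its boundary map gives $K_0(I',\wt{I'})\cong K_\pm(X;\sigma)$. We define the \textbf{refined index} of $f$ to be
\begin{equation}
\Delta(p_f,p_\sigma)\in K_0(I_\sigma,\wt B)\cong K_\pm(X;\sigma). \tag{5.5}
\end{equation}
It is independent of $p_\sigma$ because $K_0(M_\sigma,\wt M)=0$. By naturality its image in $K_\pm(X)$ is the index. By (3.1) and (4.4) it is a bijection on the homotopy classes with sign set $\sigma$, and (1.2) follows.

\section*{6. Involutions}

We return to the situation of~\cite{AH}, where $G=Z_2$, the generator is odd and $W=\mathbb C$ is trivial. Then $\hat W$ is the regular representation, so $W$ is complete.

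A free point carries one type, which by (i) is never in a sign pattern. A fixed point $y$ carries the two types $1$ and $\epsilon$, on which $\hat f$ acts as $f(y)$ and $-f(y)$. A sign pattern is therefore given by two disjoint subsets $Y_-$ and $Y_+$ of $Y$, and (ii) says that they are open and closed in $Y$. The set $\sigma\cup\epsilon\sigma$ consists of all the types over $Y_+\cup Y_-$. So (1.2) becomes the bijection of (1.1). The assertion there about stable homotopy was proved at the end of Section 4.

As an example let $X=S^n$, $n\ge1$, be the one-point compactification of $R^{n,0}$, the sum of $n$ copies of the sign representation. The representation ring of $Z_2$ maps onto $K(RP^n)$~\cite{Ad}, so the exact sequence of the disc and sphere gives $K^1_{Z_2}(R^{n+1,0})=0$. Since also $K_\pm(\mathrm{point})=0$, the group $K_\pm(S^n)$ vanishes, and so does the group relative to either fixed point. These groups account for five of the nine sign patterns. For the other four,
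\[
K_\pm(S^n,\{0,\infty\})=K^0_{Z_2}(S^{n-1}\times R^{1,0})=\wt K(RP^n),
\]
because $RP^n$ is the Thom space of the canonical real line bundle on $RP^{n-1}$. This reduced $K$-group is cyclic of order $2^{\lfloor n/2\rfloor}$~\cite{Ad}, which gives the count in the Introduction.

We also obtain a classifying space which involves no direct limit. Let $\F'$ be obtained from $\F$ by deleting the essentially positive and the essentially negative self-adjoint operators. Then
\begin{equation}
[X,\F']_*\cong K_\pm(X). \tag{6.1}
\end{equation}
The index is surjective here because $f\oplus J$ always lands in $\F'$. Two maps into $\F'$ with the same index are joined, by (1.1), by a homotopy $h$ in $\F$. We must move $h$ into $\F'$.

The compact set $h^{-1}(\F\setminus\F')$ contains no fixed points and does not meet the ends of $X\times[0,1]$. So for some $m$ there is an equivariant map $\phi:X\times[0,1]\to R^{m,0}$ which vanishes on the ends and is non-zero on this set. The skew-adjoint parts of the values of $h$ span a separable subspace of the non-separable space of all skew-adjoint operators. Identify $R^{m,0}$ with a space of skew-adjoint operators meeting that subspace only in $0$. Then $h+\phi$ can be self-adjoint only where $\phi=0$. If $\phi$ is scaled to be small, $h+\phi$ is the homotopy required.

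\section*{7. Odd elements of infinite order}

We now prove (1.3), so $W$ is complete and $G$ has an odd element of infinite order. The idea is that an equivariant norm-continuous map on an orbit moves weights, approximately, by only a bounded amount. A family can therefore be definite on long runs of high weights in a way that no homotopy removes and no isotropy group detects.

Let $G^0$ be the identity component and $T$ a maximal torus in it. Fix positive roots and a $G$-invariant metric on the Lie algebra. Let $N$ be the subgroup of $G$ preserving $T$ and the positive roots. It meets every component of $G$, and $N\cap G^0=T$. We use the highest weight theorem for disconnected groups~\cite[\S IV.2]{KV}: taking the vectors killed by the positive root vectors $E_\alpha$ gives a bijection from the irreducible representations of $G$ to those of $N$ with dominant weights.

There is a strictly dominant weight $\lambda\ne0$ fixed by an odd element of $N$. If there are roots, take the sum of the positive ones. If not, an odd element of infinite order centralizes a circle in $T$, and hence fixes a non-zero weight. Let $L\subset N$ be the stabilizer of $\lambda$, and put
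\[
\psi_0=\det\Ind_T^L\lambda,\qquad\psi=\psi_0^{[L:T]}.
\]
(The extra power is needed only in Section 8.) The character $\psi$ of $L$ restricts on $T$ to a positive multiple of $\lambda$, which we rename $\lambda$.

For $n\ge1$ the representation $\Ind_L^N\psi^n$ is irreducible, since its weights are distinct and are permuted transitively. Let $\rho_n$ be the corresponding representation of $G$. Its highest weights have length $n|\lambda|$. Also $\rho_n\not\cong\epsilon\rho_n$, since $L$ acts differently on their highest weight lines of weight $n\lambda$. Hence the set
\[
R=\{\rho_n:|n-k^3|\le k\text{ for some }k\ge2\}
\]
is disjoint from $\epsilon R$.

Define a $G$-invariant odd self-adjoint involution $\hat J_R$ of $\hat H$ to be $-1$ on the isotypic parts in $R$, to be $+1$ on those in $\epsilon R$, and to be $\hat J$ on the rest. Its positive projection $p$ contains each irreducible representation outside $R$ infinitely often. Let $L_0=\ker\psi$. We claim:

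\begin{stmt}{7.1}
On $X=G/L_0$ the constant invertible families $J$ and $J_R$ are indefinite and are not homotopic.
\end{stmt}

The family $J$ is indefinite on any space. For $J_R$, let $\tau$ be an irreducible representation of $L_0$. It occurs in an irreducible representation $\tau'$ of $L$, and so in every $\tau'\otimes\psi^n$. Let $\mu$ be a weight of $\tau'$. For large $n$ the weights of $\Ind_L^N(\tau'\otimes\psi^n)$ are dominant, so $\tau$ occurs in an irreducible representation of $G$ whose highest weights have length $|\mu+n\lambda|$. These lengths tend to infinity in bounded steps, while the lengths belonging to $R$ have arbitrarily long gaps. So $\tau$ occurs in a representation outside $R$, and $J_R$ is indefinite.

Since $p_J$ generates $B$, it is now enough to show that $p$ does not. Evaluation at the base point identifies $M$ with the $L_0$-invariant operators $m$ for which $g\mapsto gmg^{-1}$ is norm-continuous. For $n=k^3$ choose a unit vector $v_n\in\hat H$ which is killed by the $E_\alpha$ and transforms under $L$ by $\psi^n$. We shall prove
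\begin{equation}
\|pmv_n\|\to0\qquad\text{for every }m\in M. \tag{7.2}
\end{equation}
The $v_n$ are orthonormal, so (7.2) rules out any relation $\sum m_i^*pm_i=1+\text{compact}$.

By the Peter--Weyl theorem we may suppose that the $G$-conjugates of $m$ span a finite-dimensional space. Decomposing under the circle $L/L_0$, we may also suppose that $m$ transforms under $L$ by some $\psi^j$. Then $w=mv_n$ transforms by $\psi^{n+j}$ and has weight $\nu=(n+j)\lambda$. Moreover $E_\alpha w=[E_\alpha,m]v_n$ is bounded independently of $n$.

Write $w=\sum w_\mu$, where $w_\mu$ lies in the $G^0$-isotypic part of highest weight $\nu+\mu$, and $\mu$ is zero or a sum of positive roots. Let $\varrho$ be half the sum of the positive roots. With the usual normalization of the $E_\alpha$, the Casimir operator gives
\[
2\sum_{\alpha>0}\|E_\alpha w_\mu\|^2
=\bigl(|\nu+\mu+\varrho|^2-|\nu+\varrho|^2\bigr)\|w_\mu\|^2
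\ge2(n+j)\langle\lambda,\mu\rangle\|w_\mu\|^2.
\]
For $\mu\ne0$ the numbers $\langle\lambda,\mu\rangle$ have a positive lower bound. Summing over $\mu$, we conclude that $\|w-w_0\|\to0$. The vector $w_0$ is killed by the $E_\alpha$ and transforms by $\psi^{n+j}$, so it lies in the $\rho_{n+j}$-isotypic part. For $k\ge|j|$ this representation is in $R$, and then $pw_0=0$. This proves (7.2), and with it (7.1).

For the second part of (1.3), let $G$ act trivially on $X$, and represent a vector bundle $E$ by a continuous family $q_E$ of finite rank projections in $\ell^2$. Modify $\hat J_R$ by letting it act as $1\otimes(2q_E-1)$ on the isotypic part $\rho\otimes\ell^2$ for each $\rho\in R$. Its action on the parts in $\epsilon R$ is then dictated by oddness. This gives an invertible family $f_E$ with sign set $X\times R$, whose homotopy class depends only on $E$.

If $f_E$ and $f_{E'}$ are homotopic, their polarizations are equivalent in $B$. Lift the equivalence to $w\in M$, with isotypic components $w_\rho:X\to\Bd(\ell^2)$. The components of an element of $C$ tend uniformly to zero. So $w_\rho^*w_\rho\to q_E$ and $w_\rho w_\rho^*\to q_{E'}$ as $\rho$ runs through $R$. For a suitable $\rho$ the map $q_{E'}w_\rho q_E$ is then an isomorphism $E\cong E'$. This completes the proof of (1.3).

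A special case concerns ordinary self-adjoint operators. Take $G=G_1\times Z_2$ with $\epsilon$ the second projection, and let $Z_2$ act trivially on $X$ and on $W=L^2(G_1)$. Families are then $G_1$-equivariant maps into the self-adjoint Fredholm operators, and $K_\pm(X)=K^1_{G_1}(X)$. The factor $Z_2$ acts trivially on the space in (7.1), because $[L:T]$ is even. Hence \textbf{indefinite self-adjoint families are classified by their index in $K^1_{G_1}(X)$, for all $X$, if and only if $G_1$ is finite}.

\section*{8. The real case}

Now let $W$ and $\ell^2$ be real, so that $M$, $C$ and $B$ are real $C^*$-algebras. Types are defined after complexification, and we require sign patterns to be invariant under complex conjugation. Definition (2.4) stands, and (2.5) becomes $KO^1_G(X\times R_\epsilon)$, which for $Z_2$ is the group $KO_\pm(X)$ of~\cite{AH}.

\begin{stmt}{8.1}
With these conventions \textup{(1.1)}, \textup{(1.2)}, \textup{(1.4)}, \textup{(6.1)} and the first assertion of \textup{(1.3)} hold over the real numbers.
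\end{stmt}

Formula (3.2) passes to real algebras, because for real $a$ the real part of $(y+iy')^*a(y+iy')$ is $y^*ay+y'^*ay'$. Sections 3 and 4 then apply as they stand. In Section 5, statements about the ideal generated by a real element can be checked after complexification, and this covers (5.1) and (5.2). In (5.3) we take $\Q'$ and $\omega$ invariant under conjugation, so that $d$ is real. In (5.4) the projections $q_x$ are real by the condition on $\sigma$. The deductions of (1.1), (1.2) and (6.1) are unchanged.

To make $J_R$ real we enlarge $R$ by the conjugates $\bar\rho_n$. These have highest weights of the same lengths as before, so the proof of (7.1) applies once we know that $\bar\rho_n\not\cong\epsilon\rho_n$. Suppose they were isomorphic. The longest weights of $\rho_n$ are the images of $n\lambda$ under the normalizer of $T$, each with multiplicity one. So $g\lambda=-\lambda$ for some $g$ in this normalizer, and $g$ normalizes $L$. Comparing the actions of $L$ on the lines of weight $-n\lambda$ gives $\psi^{-n}=\epsilon\cdot({}^g\psi)^n$. But $\psi_0\cdot{}^g\psi_0$ is a character of $L/T$, so $\psi\cdot{}^g\psi=1$. Then $\epsilon$ would be trivial on $L$, which it is not. This proves (8.1).

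On the sphere of Section 6 the same calculation, with $\wt{KO}(RP^n)$ taken from~\cite{Ad}, gives $5+4\cdot2^{\varphi(n)}$ real homotopy classes, all stably trivial. Here $\varphi(n)$ is the number of integers $s$ with $0<s\le n$ and $s\equiv0,1,2,4\pmod8$.

Finally, the freedom in the choice of $W$ lets us impose further symmetries, such as those of~\cite{FM}. Suppose that $G$ acts by homogeneous orthogonal operators on a finite-dimensional graded real space $W'$, commuting with some odd self-adjoint involution. That involution identifies $W'$ with a module $\hat W$, where $\epsilon$ is the parity of the operators. So (8.1) classifies all equivariant families of odd self-adjoint Fredholm operators on $W'\otimes\ell^2$. A complex structure can be included in $G$ as an even element of order four, acting trivially on $X$, and antilinear symmetries are those which anticommute with it. A projective action is an action of an extension. An odd Clifford generator $c$, required to anticommute with the family, is included as the odd element $c\Gamma$. For a finite symmetry group we thus have the unstable classification in every Clifford degree and for every such type of symmetry.

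\end{document}
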